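\documentclass[amsmath,amssymb,preprint,nofootinbib]{revtex4}
\begin{document}

\title{All-order statistics of the electromagnetic noise in natural inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve for the statistics of the inflaton perturbation generated by amplified photons in natural inflation, at constant instability parameter $\xi$ and negligible backreaction. The Schwinger-Keldysh influence functional is summed to all orders in the inflaton field. The late-time perturbation is then a quadratic form in a Gaussian field, and we diagonalize this form exactly. Its eigenvalues are given in closed form up to terms exponentially small in $\xi$. They determine the sourced power spectrum, so far known from numerical fits, to all orders in $1/\xi$, with leading coefficient $1/(36\pi^2)-41/15015$. They also determine all cumulants per e-fold of the coarse-grained curvature perturbation, its large deviation function, and the slope of its exponential tail.
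\end{abstract}

\maketitle

\section{Introduction}

In natural inflation the flatness of the potential is protected by the approximate shift symmetry of an axion~\cite{freese}. The symmetry allows a coupling to $F\tilde F$, through which the rolling inflaton amplifies one photon helicity by a factor of order $e^{\pi\xi}$, where $\xi$ measures the inflaton velocity~\cite{anber}. The photons in turn source inflaton perturbations. These are nongaussian~\cite{barnaby}, and their rare large values may form primordial black holes~\cite{lin,linde}.

Cho and Ng~\cite{chong} treated the photons as an environment in the closed time path (CTP) formalism~\cite{schwinger,feynman}. They expanded the influence action to third order in the inflaton, interpreted it as a stochastic force, and estimated the two- and three-point functions at large $\xi$. They later added the fourth order~\cite{chong2}; see also Ref.~\cite{niu}.

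The most accurate results to date are numerical. The sourced power spectrum is described by a function $f_2(\xi)$, for which an approximate mode function gives $7.5\times10^{-5}/\xi^6$ at large $\xi$~\cite{barnaby}. Durrer {\it et al.}~\cite{durrer} recomputed it with the exact mode functions. Reinhard, Slepian, and Taruya~\cite{reinhard1,reinhard2} generated random realizations of the source and obtained a new fit for $1.8\le\xi\le3$. Spectra and histograms have also been measured on the lattice~\cite{lattice}. The tail of the distribution has remained unknown, and black hole abundances are estimated by assuming a Gaussian or a $\chi^2$ law~\cite{linde,franciolini}.

Here we solve the constant-$\xi$ problem analytically. The late-time perturbation at a point is proportional to the integral of $F\tilde F$ over the region inside the event horizon of that point. This region and the photon state are both invariant under rotations and dilatations. Since a single helicity is amplified, these symmetries suffice to diagonalize the problem. The main results are the eigenvalues in Eqs.~(\ref{eigen}) and (\ref{closed}), the power spectrum in Eq.~(\ref{f2}), and the distribution in Eqs.~(\ref{cgf}), (\ref{ldp}), and (\ref{tail}).

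Some of the ingredients are known. The quadratic dependence on a classical Gaussian field underlies Refs.~\cite{barnaby,reinhard1}. The passage from the spectrum of a quadratic form to its distribution follows the ideas of Refs.~\cite{kac,bryc}, and exponential tails of quadratic perturbations have been studied in other models~\cite{zhang}. To our knowledge the diagonalization, and the explicit results that follow from it, are new.

\section{CTP formalism}

The matter action is
\begin{equation}
S=\int d^4x\sqrt{-g}\left[-\frac12(\partial\varphi)^2-V(\varphi)-\frac14F^{\mu\nu}F_{\mu\nu}
-\frac{\alpha}{4f}\varphi\tilde F^{\mu\nu}F_{\mu\nu}\right].
\end{equation}
We take $ds^2=a^2(-d\tau^2+d\vec x^{\,2})$ with $a=1/(H\eta)$ and $\eta=-\tau>0$. We split $\varphi=\Phi(\tau)+\phi$ and define
\begin{equation}
\xi=\frac{\alpha\dot\Phi}{2fH}>0,\qquad
{\cal P}=\frac{H^4}{4\pi^2\dot\Phi^2},\qquad
{\cal R}=-\frac{H\phi}{\dot\Phi}.
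\end{equation}
Thus ${\cal R}$ is the curvature perturbation and ${\cal P}$ its vacuum power spectrum. In Coulomb gauge, with $\vec E=-\partial_\tau\vec A$ and $\vec B=\nabla\times\vec A$, the perturbation couples through
\begin{equation}
S_{int}[A,\phi]=\frac{\alpha}{f}\int d^4x\,\phi\,\vec E\cdot\vec B .
\end{equation}

We make the two standard approximations of Refs.~\cite{barnaby,chong,reinhard1}. First, $H$ and $\xi$ are constant, and $V''$ and metric perturbations are neglected. Second, only the amplified, real part of the right-handed photon mode is retained. All results below refer to this model.

Up to a constant phase, the right-handed Bunch-Davies mode is $(G_0+iF_0)/\sqrt{2k}$, where $G_0(\xi,y)$ and $F_0(\xi,y)$ are Coulomb functions of $y=k\eta$. Appendix~\ref{mode} shows that the amplified part of $G_0+iF_0$ is
\begin{equation}
u(y)=u_0\int_0^{v_0}d\mu(v)\,e^{-y\cot v},\qquad
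d\mu=2\xi e^{-2\xi v}dv,\qquad
u_0^2=\frac{e^{2\pi\xi}-1}{2\pi\xi}.
\label{u}
\end{equation}
Here $v_0$ is any fixed number in $(0,\pi/2)$. It specifies how the unamplified vacuum is removed. The more common prescription is to cut off $G_0$ and $G_0'$ at $y=2\xi$. The same appendix shows that the two differ by terms exponentially small in $\xi$, so no order of the $1/\xi$ expansion depends on this choice.

Since $u$ is real, the field takes the form
\begin{equation}
\vec A=\int\frac{d^3k}{(2\pi)^{3/2}}\,e^{i\vec k\cdot\vec x}\,\vec\varepsilon(\vec k)\,
\frac{u(k\eta)}{\sqrt{2k}}\,X(\vec k),\qquad
X(\vec k)=\hat a(\vec k)+\hat a^\dagger(-\vec k),
\label{A}
\end{equation}
where $i\vec k\times\vec\varepsilon=k\vec\varepsilon$ and $\vec\varepsilon(-\vec k)=\vec\varepsilon^{\,*}(\vec k)$. The $X(\vec k)$ commute, and $\langle X(\vec p)X(\vec q)\rangle=\delta(\vec p+\vec q)$. In other words, $X$ is white noise on the Hilbert space of real right-handed vector fields. The fields $\vec B$ and $\vec E$ follow from Eq.~(\ref{A}) on replacing $u/\sqrt{2k}$ by $\sqrt{k/2}\,u$ and $\sqrt{k/2}\,u'$, respectively.

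Operator ordering is now immaterial, so the four Schwinger-Keldysh Green's functions coincide, as noted in Ref.~\cite{chong}. The free CTP integral is therefore an ordinary Gaussian average,
\begin{equation}
Z[J_+,J_-]=\left\langle e^{i\int(\vec J_+-\vec J_-)\cdot\vec A}\right\rangle .
\label{Z}
\end{equation}

\section{Influence functional}

The influence functional is
\begin{equation}
e^{iS_{IF}}=\left.e^{iS_{int}[-i\delta/\delta J_+,\,\phi_+]-iS_{int}[i\delta/\delta J_-,\,\phi_-]}\,Z\,\right|_{J_\pm=0}.
\end{equation}
Acting on Eq.~(\ref{Z}), both derivatives insert the same field $\vec A$. Let $\Delta\phi=\phi_+-\phi_-$, and define a real symmetric operator ${\cal M}$ by $S_{int}[A,\Delta\phi]=(X,{\cal M}X)$. If $\Delta\phi$ is bounded and compactly supported in $\eta>0$, then ${\cal M}$ is of trace class, because it is an integral of uniformly bounded operators of rank at most six. The Gaussian average gives
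\begin{equation}
e^{iS_{IF}}=\left\langle e^{i(X,{\cal M}X)}\right\rangle=\det(1-2i{\cal M})^{-1/2}.
\label{SIF}
\end{equation}
The expansion $S_{IF}={\rm Tr}{\cal M}+i\,{\rm Tr}{\cal M}^2-\frac43{\rm Tr}{\cal M}^3+\cdots$ starts with the three orders considered in Ref.~\cite{chong}.

The linear term belongs to the background equation. What remains is the characteristic functional $\langle e^{-i\int\sqrt{-g}\,\zeta\Delta\phi}\rangle$ of the stochastic force
\begin{equation}
\zeta=-\frac{\alpha}{fa^4}\left(\vec E\cdot\vec B-\langle\vec E\cdot\vec B\rangle\right).
\end{equation}
All orders are needed for this interpretation. By Marcinkiewicz's theorem~\cite{marcinkiewicz}, the exponential of a polynomial of degree greater than two is never the characteristic function of a probability distribution.

\section{Langevin equation and the spectrum of the noise}

Varying the action with respect to $\Delta\phi$ gives
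\begin{equation}
\partial_\tau^2\phi+2aH\partial_\tau\phi-\nabla^2\phi=-a^2\zeta .
\end{equation}
The solution is the sum of a Gaussian vacuum part and an independent sourced part. At late times the latter is
\begin{equation}
\phi_{\vec k}=-H^2\int_0^\infty d\eta\,{\cal G}_k(\eta)\,a^4\zeta_{\vec k}(\eta),\qquad
{\cal G}_k(\eta)=\frac{\sin k\eta-k\eta\cos k\eta}{k^3}.
\end{equation}
The function $4\pi{\cal G}_k(\eta)$ is the Fourier transform of a ball of radius $\eta$. This is the familiar constant tail of the retarded Green's function in de Sitter space. The sourced curvature perturbation is therefore
\begin{equation}
{\cal R}_s=2\pi\xi{\cal P}\left({\cal Q}-\langle{\cal Q}\rangle\right),\qquad
{\cal Q}(\vec x)=-\int_0^\infty d\eta\int_{|\vec x'-\vec x|<\eta}d^3x'\,\vec E\cdot\vec B .
\label{Q}
\end{equation}
Like any scale-invariant field, ${\cal Q}$ needs cutoffs to have a finite variance at a point. We introduce them in Sec.~\ref{pdf}. The operator $K$ defined by ${\cal Q}(0)=(X,KX)$ needs none, as we now show.

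Inserting Eq.~(\ref{A}), we have
\begin{equation}
{\cal Q}(\vec x)=\int d^3p\,d^3q\,e^{i(\vec p+\vec q)\cdot\vec x}\,{\cal V}(\vec p,\vec q)X(\vec p)X(\vec q).
\end{equation}
With $k=|\vec p+\vec q|$, the vertex is
\begin{align}
{\cal V}&=-\frac{\vec\varepsilon(\vec p)\cdot\vec\varepsilon(\vec q)\sqrt{pq}}{8\pi^2}
\int_0^\infty d\eta\,{\cal G}_k(\eta)\left[u'(p\eta)u(q\eta)+u(p\eta)u'(q\eta)\right]
\label{V1}\\
&=\frac{u_0^2\,\vec\varepsilon(\vec p)\cdot\vec\varepsilon(\vec q)\sqrt{pq}}{4\pi^2}
\int d\mu(v)\,d\mu(v')\,\frac{\cot v+\cot v'}{[(p\cot v+q\cot v')^2+k^2]^2}.
\label{V2}
\end{align}
The second line uses $\int_0^\infty d\eta\,{\cal G}_ke^{-E\eta}=2/(E^2+k^2)^2$.

All our estimates use the norm
\begin{equation}
\|{\cal V}\|_*=\sup_{\vec p,\vec q}\,(p+q)^3|{\cal V}(\vec p,\vec q)| .
\label{norm}
\end{equation}
In the variables $\ln p$ and $\ln q$, the kernel of $K$ is bounded by $\|{\cal V}\|_*[2\cosh\frac12\ln(p/q)]^{-3}$. This decays exponentially, so $K$ is bounded whenever $\|{\cal V}\|_*$ is finite.

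To estimate the norm, put $E_0=p/v+q/v'$, and let $v_>$ and $v_<$ be the larger and smaller of $v,v'$. The integrand of Eq.~(\ref{V2}) is
\begin{equation}
\frac{1/v+1/v'}{E_0^4}\times\frac{A_1}{(A_2^2+k^2/E_0^2)^2},
\end{equation}
where $A_1$ and $A_2$ are weighted means of $v\cot v$ and $v'\cot v'$. The weights are unchanged by a common rescaling of $v$ and $v'$. Since $E_0\ge2\sqrt{pq/(vv')}$ and $E_0\ge(p+q)/v_>$, the first factor times $\sqrt{pq}\,(p+q)^3$ is at most $v_>^{7/2}v_<^{-1/2}$, which is integrable. In the second factor $A_2\ge v_0\cot v_0$ and $k/E_0\le v_>$. Under a common rescaling this factor has an even Taylor expansion, with remainders bounded by powers of $v_>$ uniformly in the momenta. Integrating over $v$ and $v'$, we find that $\|{\cal V}\|_*$ is finite and that
\begin{equation}
{\cal V}\sim\Lambda\sum_{j\ge0}\xi^{-2j}{\cal V}_j,\qquad
\Lambda=\frac{e^{2\pi\xi}}{72\pi^2\xi^4},
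\label{expansion}
\end{equation}
is an asymptotic expansion in this norm. The ${\cal V}_j$ do not depend on $v_0$.

Next we diagonalize $K$. Let $\psi(y)=yj_\ell(y)$, and let $\vec T_{\ell m}=\vec x\times\nabla Y_{\ell m}/\sqrt{\ell(\ell+1)}$ with real $Y_{\ell m}$ and $\ell\ge1$. The right-handed fields are spanned by the Chandrasekhar-Kendall functions~\cite{ck}
\begin{equation}
\vec U_{k\ell m}=\frac{1}{\sqrt\pi}\left(1+\frac1k\nabla\times\right)\frac{\psi(kr)}{r}\,\vec T_{\ell m},\qquad
\nabla\times\vec U_{k\ell m}=k\,\vec U_{k\ell m}.
\end{equation}
Their tangential part is $(\psi\,\vec T+\psi'\,\hat r\times\vec T)/(\sqrt\pi\,r)$. Since $\nabla\cdot(\vec U_p\times\vec U_q)=(p-q)\vec U_p\cdot\vec U_q$, Gauss's theorem gives
\begin{equation}
\int_{r<\eta}d^3x\,\vec U_{p\ell m}\cdot\vec U_{q\ell'm'}
=\delta_{\ell\ell'}\delta_{mm'}\frac{\psi_p\psi_q'-\psi_p'\psi_q}{\pi(p-q)} .
\end{equation}
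On the right, a subscript $p$ means evaluation at $y=p\eta$. As $\eta\to\infty$ the ratio tends to $\delta(p-q)$, so the basis is orthonormal. Hence $K$ is diagonal in $(\ell,m)$, with radial kernel
\begin{equation}
K_\ell(p,q)=-\frac{\sqrt{pq}}{4\pi(p-q)}\int_0^\infty d\eta\,(u_p'u_q+u_pu_q')(\psi_p\psi_q'-\psi_p'\psi_q).
\end{equation}

Because $F\tilde F$ is a total derivative, this should reduce to an integral of fields on the horizon $r=\eta$. Define
\begin{equation}
b=u\psi,\qquad g=u'\psi'-u\psi .
\end{equation}
The equation $\psi''=[\ell(\ell+1)/y^2-1]\psi$ implies $\partial_\eta(q\psi_p\psi_q'-p\psi_p'\psi_q)=(p^2-q^2)\psi_p\psi_q$. Using this and expanding both sides, one verifies the identity
\begin{align}
pq\,(u_p'u_q+u_pu_q')(\psi_p\psi_q'-\psi_p'\psi_q)
={}&(p-q)(q\,b_pg_q+p\,g_pb_q)\nonumber\\
&+\partial_\eta\left[u_pu_q(q\psi_p\psi_q'-p\psi_p'\psi_q)\right].
\end{align}
The square bracket vanishes at $\eta=0$ and $\eta=\infty$. The denominator $p-q$ thus cancels, leaving
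\begin{equation}
K_\ell(p,q)=-\frac{1}{4\pi\sqrt{pq}}\int_0^\infty d\eta\,(q\,b_pg_q+p\,g_pb_q).
\label{Kl}
\end{equation}

Each term is a product of two Mellin convolutions. Let
\begin{equation}
\tilde b(\omega)=\int_0^\infty dy\,y^{i\omega-1}b(y),\qquad
\tilde g(\omega)=\int_0^\infty dy\,y^{i\omega}g(y).
\end{equation}
Integrating Eq.~(\ref{Kl}) against $q^{-1/2+i\omega}$, first over $q$ and then over $\eta$, returns $p^{-1/2+i\omega}$ times
\begin{equation}
\lambda_\ell(\omega)=-\frac{1}{2\pi}{\rm Re}\left[\tilde b^*(\omega)\,\tilde g(\omega)\right]
=\frac{|M_\ell(-\omega)|^2-|M_\ell(\omega)|^2}{8\pi\omega},
\label{eigen}
\end{equation}
where
\begin{equation}
M_\ell(\omega)=\tilde g+\omega\tilde b=\int_0^\infty dy\,y^{i\omega}(u'+iu)(\psi'+i\psi).
\label{M}
\end{equation}
The functions $p^{-1/2+i\omega}$ with real $\omega$ are complete. Therefore the $\lambda_\ell(\omega)$, each with multiplicity $2\ell+1$, make up the whole spectrum of $K$. No expansion in $1/\xi$ has been used in Eq.~(\ref{eigen}).

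The integral (\ref{M}) is evaluated in Appendix~\ref{mellin}. With $s=\ell+1+i\omega$ and $C_\ell=(\ell+1)/(2\ell+1)!!$,
\begin{equation}
M_\ell=-u_0C_\ell\left(\frac i2\right)^{s-1}\frac{\Gamma(s)^2\,\Gamma(1+i\xi)}{\Gamma(s+i\xi)}\,
{}_3F_2\!\left(\begin{matrix}\ell,\ s,\ s\\ 2\ell+2,\ s+i\xi\end{matrix};1\right)+O(u_0e^{-2\xi v_0})
\label{closed}
\end{equation}
at fixed $\ell$ and $\omega$. The same appendix gives the expansions
\begin{align}
\frac{\lambda_1}{\Lambda}&=|\Gamma(2+i\omega)|^4\left[1+\frac{p_1(\omega)}{\xi^2}+\frac{p_2(\omega)}{\xi^4}+O(\xi^{-6})\right],
\label{l1}\\
\frac{\lambda_\ell}{\Lambda}&=\frac{9C_\ell^2}{4(2\xi)^{2\ell-2}}\,|\Gamma(\ell+1+i\omega)|^4\left[1+O(\xi^{-2})\right],
\label{ll}
\end{align}
where
\begin{equation}
p_1=\frac{32+96\omega^2-3\omega^4}{80},\qquad
p_2=\frac{456+936\omega^2+1711\omega^4-79\omega^6+\omega^8}{1400}.
\label{p12}
\end{equation}
Thus ${\cal V}_j$ contains only the multipoles $\ell\le j+1$. At leading order the perturbation at a point is produced by the three dipole modes around it.

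\section{Correlation functions}

Write ${\cal Q}(\vec x)=\int d^3k\,e^{i\vec k\cdot\vec x}{\cal Q}_{\vec k}$. By Wick's theorem each connected correlator is a single loop,
\begin{equation}
\langle{\cal Q}_{\vec k_1}\cdots{\cal Q}_{\vec k_n}\rangle_c
=2^{n-1}\delta\Big(\sum_j\vec k_j\Big)\sum_{\rm orderings}\int d^3p\,\prod_{j=1}^n{\cal V}(\vec p_j,-\vec p_{j-1}).
\label{npoint}
\end{equation}
Here $\vec p_j=\vec p+\vec k_1+\cdots+\vec k_j$, and the sum runs over the $(n-1)!$ orderings of $\vec k_2,\dots,\vec k_n$. For $n\ge2$ and nonzero $\vec k_j$ the loop is controlled by $\|{\cal V}\|_*$, since $p_j+p_{j-1}\ge k_j$. We may therefore insert Eq.~(\ref{expansion}) term by term.

To find the leading vertex, replace $\cot v$ by $1/v$ in Eq.~(\ref{V2}), drop $k$, and integrate over $v+v'$ at fixed $\beta=v/(v+v')$. This gives
\begin{align}
{\cal V}_0&=\frac{27}{\pi}\,\vec\varepsilon(\vec p)\cdot\vec\varepsilon(\vec q)\sqrt{pq}
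\int_0^1\frac{\beta^3(1-\beta)^3\,d\beta}{[p(1-\beta)+q\beta]^4}\nonumber\\
&=\frac{54}{\pi}\,\vec\varepsilon(\vec p)\cdot\vec\varepsilon(\vec q)\,\frac{\sqrt{pq}}{(p-q)^4}\,
Q_3\!\left(\frac{p+q}{|p-q|}\right),
\end{align}
where $Q_3$ is the Legendre function of the second kind. With this vertex, Eq.~(\ref{npoint}) gives the large-$\xi$ limit of every late-time correlator with all time integrals done.

For the power spectrum the loop integral can be done as well. Define
\begin{equation}
c_n=2^{n-1}(n-1)!\sum_{\ell\ge1}(2\ell+1)\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\lambda_\ell(\omega)^n .
\label{cn}
\end{equation}
If $\Pi_N$ projects on a band of momenta of logarithmic width $N$, Parseval's theorem gives
\begin{equation}
2^{n-1}(n-1)!\,{\rm Tr}\,(\Pi_NK^n\Pi_N)=Nc_n,\qquad n\ge2 .
\label{trace}
\end{equation}
Both the operator norm of $K$ and the Hilbert-Schmidt norm $\|K\Pi_1\|_2$ are bounded by a constant times $\|{\cal V}\|_*$. Hence $c_n$ may also be expanded term by term.

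By Eq.~(\ref{npoint}), the dimensionless power spectrum of ${\cal Q}$ is the mass that the measure $2|{\cal V}|^2d^3p\,d^3q$ assigns to the region $1<|\vec p+\vec q|<e$. This measure is dilatation invariant. The region $1<p<e$ is another fundamental domain for dilatation by $e$, so it has the same mass, which is $2\|K\Pi_1\|_2^2=c_2$. In the usual notation $P_{\cal R}={\cal P}+P_s$, with $P_s={\cal P}^2f_2\,e^{4\pi\xi}$, we obtain
\begin{equation}
f_2(\xi)=4\pi\xi^2e^{-4\pi\xi}\sum_{\ell\ge1}(2\ell+1)\int_{-\infty}^\infty d\omega\,\lambda_\ell(\omega)^2 .
\label{f2exact}
\end{equation}

Through relative order $\xi^{-4}$ only $\ell=1$ and $\ell=2$ contribute:
\begin{align}
216\pi^2\xi^6f_2=\int\frac{d\omega}{2\pi}|\Gamma(2+i\omega)|^8
\bigg\{&1+\frac{2p_1}{\xi^2}\nonumber\\
&+\frac{1}{\xi^4}\left[p_1^2+2p_2+\frac{27(4+\omega^2)^4}{32000}\right]\bigg\}+O(\xi^{-6}).
\end{align}
The integrals at this and every higher order are elementary (Appendix~\ref{mellin}). The result is
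\begin{align}
\xi^6f_2&=\left(\frac{1}{36\pi^2}-\frac{41}{15015}\right)
+\left(\frac{44}{225\pi^2}-\frac{1006}{51051}\right)\frac{1}{\xi^2}+\cdots\nonumber\\
&=8.3875\times10^{-5}\left[1+\frac{1.2893}{\xi^2}+\frac{2.0576}{\xi^4}+O(\xi^{-6})\right].
\label{f2}
\end{align}

At $\xi=2$, $2.5$, and $3$, these three terms give $10^4\xi^6f_2=1.22$, $1.06$, and $0.98$. The fit $f_2=1.59\times10^{-4}\xi^{-6.42}$ of Ref.~\cite{reinhard2} gives $1.19$, $1.08$, and $1.00$. The two agree within $3\%$, with no adjustable parameter.

The commonly quoted coefficient $7.5\times10^{-5}$ is not the large-$\xi$ limit. It rests on a form of the mode function that requires $\xi k\eta\gg1$, whereas the integrals are dominated by fixed $\xi k\eta$. In the notation of Ref.~\cite{chong}, our late-time result is $h_2=\xi^6f_2/4\to2.097\times10^{-5}$. The estimate given there peaks at $5.86\times10^{-6}$ and then decays, so it does not capture the frozen value.

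\section{Probability distribution}
\label{pdf}

Suppose that only photons with $k>k_0$ are amplified, and average ${\cal Q}$ over a window of size $R=e^N/k_0$. The window is nonnegative and spherically symmetric, with unit integral. We assume that its Fourier transform $w(kR)$ satisfies $w(z)=1+O(z)$ at small $z$ and $w(z)=O(1/z)$ at large $z$. Gaussian and top-hat windows qualify. Let ${\cal Q}_N$ be the averaged field with its mean subtracted.

The corresponding operator $K_N$ has the vertex ${\cal V}\,w(kR)$, restricted to $p,q>k_0$. It is obtained by averaging translates of $K$ with a positive weight and then projecting. Its spectrum therefore lies in $[\lambda_-,\lambda_+]$, where $\lambda_-$ and $\lambda_+$ are the infimum and supremum of $\lambda_\ell(\omega)$.

We first compare $K_N$ with $K$. Let $\Pi_N$ project on $k_0<k<1/R$. From Eq.~(\ref{norm}),
\begin{equation}
\|K_N-\Pi_NK\Pi_N\|_2^2\le\|{\cal V}\|_*^2\int\frac{d^3p\,d^3q}{(p+q)^6}
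\left|w(kR)-\theta\big(1-R\max(p,q)\big)\right|^2 .
\end{equation}
The integral over the common scale of $\vec p$ and $\vec q$ is at most a constant times $1+|\ln[k/\max(p,q)]|$. This is integrable over the remaining variables, so the right side is finite and independent of $N$. The exponential decay of the kernel in $\ln(p/q)$ likewise gives $\|(1-\Pi_N)K\Pi_N\|_2=O(1)$.

Replacing one factor at a time, these two bounds imply $\|K_N^j-K^j\Pi_N\|_2=O(1)$ for each $j\ge1$. Also $\|K^j\Pi_N\|_2=O(\sqrt N)$. The Cauchy-Schwarz inequality then gives
\begin{equation}
{\rm Tr}\,K_N^n={\rm Tr}\,(\Pi_NK^n\Pi_N)+O(\sqrt N),\qquad n\ge2 .
\label{szego}
\end{equation}

If $\kappa_j$ are the eigenvalues of $K_N$, then ${\cal Q}_N=\sum_j\kappa_j(X_j^2-1)$ with independent standard Gaussians $X_j$. Its $n$th cumulant is $2^{n-1}(n-1)!\,{\rm Tr}\,K_N^n=Nc_n+O(\sqrt N)$. Thus the $c_n$ of Eq.~(\ref{cn}) are the cumulants per e-fold, for any such window. At large $\xi$,
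\begin{equation}
c_n=3\cdot2^{n-1}(n-1)!\,J_n\Lambda^n\left[1+O(\xi^{-2})\right],\qquad
J_n=\int\frac{d\omega}{2\pi}|\Gamma(2+i\omega)|^{4n}.
\end{equation}
In particular,
\begin{align}
J_2&=6-\frac{2952\pi^2}{5005}\simeq0.178807,\nonumber\\
J_3&=\frac{7893}{5}-\frac{3996\pi^2}{5}+\frac{523552896\pi^4}{8083075}\simeq0.145146,
\label{J}
\end{align}
so that $c_3/c_2^{3/2}\to3.135$.

The cumulants can be summed. Let $L(z)=-\frac12\ln(1-2z)-z$, so that $\ln\langle e^{\sigma{\cal Q}_N}\rangle=\sum_jL(\sigma\kappa_j)$. When $2\sigma\lambda_\pm<1$, the function $L(\sigma\kappa)/\kappa^2$ is continuous on $[\lambda_-,\lambda_+]$ and can be approximated uniformly by polynomials. Since $\sum_j\kappa_j^2=O(N)$, Eq.~(\ref{szego}) yields
\begin{equation}
{\cal W}(\sigma)\equiv\lim_{N\to\infty}\frac1N\ln\left\langle e^{\sigma{\cal Q}_N}\right\rangle
=\sum_{\ell\ge1}(2\ell+1)\int\frac{d\omega}{2\pi}\,L\big(\sigma\lambda_\ell(\omega)\big).
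\label{cgf}
\end{equation}
For the total curvature perturbation, vacuum part included, the corresponding function is $\frac12{\cal P}\sigma^2+{\cal W}(2\pi\xi{\cal P}\sigma)$. As $\xi\to\infty$, ${\cal W}(\sigma/\Lambda)$ tends to the parameter-free function $3\int\frac{d\omega}{2\pi}L(\sigma|\Gamma(2+i\omega)|^4)$ for $\sigma<1/2$.

To pass to probabilities we need the behavior of ${\cal W}$ near $\sigma=1/(2\lambda_+)$. Each $\lambda_\ell$ is the Fourier transform of a kernel that decays exponentially in $\ln(p/q)$. Hence $\lambda_\ell$ and its first two derivatives are bounded by a constant times $\|{\cal V}\|_*$, uniformly in $\ell$. Since $c_2$ is finite, it follows that $\lambda_\ell(\omega)\to0$ as $\ell+|\omega|\to\infty$. Moreover $\lambda_1(0)>0$ by Eq.~(\ref{zero}) below. So $\lambda_+$ is positive and is attained at a smooth maximum. Consequently ${\cal W}'$ increases from $0$ to $\infty$ on $0\le\sigma<1/(2\lambda_+)$.

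For any $\gamma>0$ there is then a unique $\sigma$ in this interval with ${\cal W}'(\sigma)=\gamma$, and
\begin{equation}
\lim_{N\to\infty}\frac1N\ln{\rm Prob}({\cal Q}_N>N\gamma)=-\left[\sigma\gamma-{\cal W}(\sigma)\right].
\label{ldp}
\end{equation}
The proof is the usual one~\cite{dembo}. Markov's inequality gives the upper bound. For the lower bound, reweight the measure by $e^{\sigma'{\cal Q}_N}$ with $\sigma'$ slightly above $\sigma$. Because ${\cal W}$ is differentiable, ${\cal Q}_N/N$ converges in probability to ${\cal W}'(\sigma')>\gamma$ in the new measure. Undoing the reweighting and letting $\sigma'\to\sigma$ gives Eq.~(\ref{ldp}).

The slope $\sigma$ of the rate function tends to $1/(2\lambda_+)$ at large $\gamma$, so the far tail is exponential. The same holds if the limits are taken in the other order. At fixed $N$, $\ln{\rm Prob}({\cal Q}_N>z)\sim-z/(2\kappa_{\max})$ as $z\to\infty$. Here the upper bound is again Markov's inequality, and the lower bound comes from the term with the largest eigenvalue. We know that $\kappa_{\max}\le\lambda_+$ for every $N$, and Eq.~(\ref{szego}) with polynomial approximation shows that $\kappa_{\max}\to\lambda_+$.

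It remains to find $\lambda_+$. By Eq.~(\ref{expansion}), $\lambda_\ell/\Lambda$ converges to $\delta_{\ell1}|\Gamma(2+i\omega)|^4$ uniformly, together with two derivatives. The limit has a unique nondegenerate maximum at $\omega=0$, and $\lambda_1$ is even. Hence $\lambda_+=\lambda_1(0)$ for all sufficiently large $\xi$.

For $\ell=1$ we have $\tilde b(0)=\int dy\,uj_1$ and, after an integration by parts, $\tilde g(0)=-2\int dy\,uj_1/y$. The Laplace transforms of $j_1$ and $j_1/y$ give
\begin{equation}
\tilde b(0)=u_0\int d\mu\,(1-v\cot v),\qquad
\tilde g(0)=-u_0\int d\mu\,\frac{d}{dv}(1-v\cot v).
\label{zero}
\end{equation}
Both integrands are positive, and $\tilde g(0)=-2\xi\,\tilde b(0)$ up to an exponentially small boundary term. Watson's lemma gives $\tilde b(0)/u_0\sim\sum_{n\ge1}|B_{2n}|\xi^{-2n}$, where $B_{2n}$ are the Bernoulli numbers. By Stirling's series for the trigamma function $\Psi'$, this is the asymptotic series of $1+\xi\,{\rm Im}\,\Psi'(1+i\xi)$.

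The tail of the curvature perturbation is therefore $e^{-{\cal R}/{\cal R}_*}$ to exponential accuracy, where, to all orders in $1/\xi$,
\begin{align}
{\cal R}_*=4\pi\xi{\cal P}\lambda_+
&=\frac{2\xi}{\pi}\,{\cal P}e^{2\pi\xi}\left[1+\xi\,{\rm Im}\,\Psi'(1+i\xi)\right]^2\nonumber\\
&=\frac{{\cal P}e^{2\pi\xi}}{18\pi\xi^3}\left[1+\frac{2}{5\xi^2}+\frac{57}{175\xi^4}+\cdots\right].
\label{tail}
\end{align}
The heavy tail lies on the side ${\cal R}>0$, since $\lambda_-/\lambda_+=O(\xi^{-2})$. In terms of the sourced power spectrum,
\begin{equation}
\frac{{\cal R}_*}{\sqrt{P_s}}\to\sqrt{\frac{2}{3J_2}}\simeq1.931\qquad(\xi\to\infty).
\end{equation}
For comparison, a $\chi^2$ law with one degree of freedom and variance $P_s$ gives $\sqrt2$ for this ratio. Matched instead to the total variance $NP_s$, it gives $\sqrt{2N}$, which grows without bound.

Finally, the contrast between a region and its surroundings is a difference of two averages of the type considered here. Its operator is bounded by $\lambda_+-\lambda_-$. The scale of its exponential tail is thus at most ${\cal R}_*[1+O(\xi^{-2})]$, whatever the two windows are.

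\section{Conclusion}

We have summed the influence functional of the amplified photons and diagonalized the quadratic form that gives the late-time inflaton perturbation. One family of eigenvalues $\lambda_\ell(\omega)$ determines the power spectrum to all orders in $1/\xi$, every cumulant per e-fold, and the large deviations of the coarse-grained field. The far tail is exponential, with the scale given in Eq.~(\ref{tail}).

These results hold for constant $\xi$ and neglect the response of the photons to $\phi$. That response, which includes dissipation, involves the imaginary part of the mode function and matters at strong backreaction~\cite{anber,peloso}. As a rough estimate, a perturbation ${\cal R}$ built up in one e-fold shifts $\xi$ by about $\xi{\cal R}$. We therefore expect the tail to describe the full theory only while $2\pi\xi{\cal R}\ll1$, and we have not computed a black hole abundance. The momentum dependence of the correlators with $n\ge3$ has been reduced to one loop integral, but not to a closed form.

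\appendix

\section{Photon mode functions}
\label{mode}

The right-handed mode obeys $(\partial_y^2+1-2\xi/y)A_R=0$. Its positive frequency solution has the representation (Ref.~\cite{dlmf}, Sec.~33.7)
\begin{equation}
G_0+iF_0=u_0e^{-\pi\xi}\,y\int_0^\infty dt\left[e^{-yt+2\xi\arctan t}
+\frac{i\,e^{i(y\tanh t-2\xi t)}}{\cosh^2t}\right].
\end{equation}
Setting $t=\cot v$ in the first term and integrating by parts gives $G_0+iF_0=u+\delta u$, where
\begin{equation}
\frac{\delta u}{u_0}=\int_{v_0}^{\pi/2}d\mu\,e^{-y\cot v}
+e^{-\pi\xi}\left[1+iy\int_0^\infty dt\,\frac{e^{i(y\tanh t-2\xi t)}}{\cosh^2t}\right].
\end{equation}

Now take $\xi$ large at fixed $v_0$. For $y\le2\xi$, both $\delta u$ and $\delta u'$ are $O(u_0e^{-2\xi v_0})$. For $y\ge2\xi$, the inequality $v+\cot v\ge\pi/2$ shows that $u$ and $u'$ are $O(\xi u_0e^{-\pi\xi-(y-2\xi)\cot v_0})$. Therefore $u$ and $u'$ differ from $G_0\,\theta(2\xi-y)$ and $G_0'\,\theta(2\xi-y)$ by $O(u_0e^{-2\xi v_0}e^{-y/\xi})$, uniformly in $y$.

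Each of these four functions is itself $O(u_0\sqrt{\xi/y}\,e^{-y/\xi})$. For $u'$ this follows from $te^{-yt/2}\le\sqrt{t/y}$ with $t=\cot v\le1/v$. Inserting these bounds and $|{\cal G}_k|\le\eta^3/3$ in Eq.~(\ref{V1}), the vertices of the two prescriptions differ by
\begin{equation}
\|\delta{\cal V}\|_*=O\big(\xi^7e^{-2\xi v_0}\Lambda\big).
\end{equation}
They consequently have the same expansion (\ref{expansion}).

\section{Mellin transforms}
\label{mellin}

The confluent hypergeometric form of $j_\ell$ and Kummer's transformation give
\begin{equation}
\psi'+i\psi=C_\ell\,y^\ell e^{iy}\,{}_1F_1(\ell;2\ell+2;-2iy).
\end{equation}
Insert this and Eq.~(\ref{u}) in Eq.~(\ref{M}), and put $z=1-e^{2iv}$. Then $\cot v-i=2/(iz)$ and $e^{-2\xi v}=(1-z)^{i\xi}$. The $y$ integral is a Laplace transform, and we get
\begin{equation}
M_\ell=-u_0C_\ell\,\Gamma(s)\left(\frac i2\right)^{s-1}\int d\mu\,h(z),\qquad
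h(z)=z^{s-1}\,{}_2F_1(\ell,s;2\ell+2;z).
\end{equation}
With $z_0=1-e^{2iv_0}$, an integration by parts gives
\begin{equation}
\int d\mu\,h=-e^{-2\xi v_0}h(z_0)+\int_0^{z_0}dz\,(1-z)^{i\xi}h'(z).
\end{equation}
On the straight segment from $z_0$ to $1$ we have $|(1-z)^{i\xi}|=e^{-2\xi v_0}$. The function $h'$ is integrable there, since the exponents of $h$ at $z=1$ are $0$ and $1-i\omega$. Extending the path to $z=1$ thus costs $O(e^{-2\xi v_0})$. We then deform the path to $[0,1]$ and integrate the series of $h$ term by term, using
\begin{equation}
\int_0^1(1-z)^{i\xi}\,d\big(z^{s+j-1}\big)=\frac{\Gamma(s+j)\Gamma(1+i\xi)}{\Gamma(s+j+i\xi)}.
\end{equation}
The coefficients of $h$ are $O(j^{-2})$, so the sum converges absolutely. This proves Eq.~(\ref{closed}).

For the expansion in $\epsilon=1/(4\xi^2)$ it is simpler to start from
\begin{align}
m(s)&\equiv\int_0^\infty dy\,y^{s-1}u=u_0\Gamma(s)\int d\mu\,\tan^sv\nonumber\\
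&\sim\frac{u_0\Gamma(s)\Gamma(s+1)}{(2\xi)^s}\left[1+\epsilon\,\frac{(s)_3}{3}+\epsilon^2\,\frac{(s)_5(5s+7)}{90}+\cdots\right],
\end{align}
where $(s)_n$ is the rising factorial. Write $\psi=\sum_jd_jy^{\ell+1+2j}$, with $d_j=(-1/2)^j/[j!(2\ell+2j+1)!!]$. An integration by parts turns $\tilde g$ into $-\int dy\,y^{i\omega}u\,[i\omega\psi'/y+\ell(\ell+1)\psi/y^2]$. Hence
\begin{equation}
\tilde b\sim\sum_jd_j\,m(s+2j),\qquad
\tilde g\sim-\sum_jd_j\left[i\omega(\ell+1+2j)+\ell(\ell+1)\right]m(s-1+2j).
\label{series}
\end{equation}
These series are asymptotic, because $u>0$ and the Taylor remainders of $\psi$ and $\psi'$ are bounded by a multiple of the first omitted power. The leading terms give Eq.~(\ref{ll}). For $\ell=1$, where $s=2+i\omega$,
\begin{align}
\tilde b&\sim\frac{u_0\Gamma(s)\Gamma(s+1)}{3(2\xi)^s}
\left[1+\epsilon\,\frac{(s)_3(7-3s)}{30}+\epsilon^2\,\frac{(s)_5(9s^3-30s^2-13s+82)}{2520}+\cdots\right],\\
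\tilde g&\sim-\frac{2u_0\Gamma(s)^2}{3(2\xi)^{s-1}}
\bigg[1-\epsilon\,\frac{(s)_2(6s^2-19s+10)}{30}\nonumber\\
&\hspace{3.2cm}+\epsilon^2\,\frac{(s)_4(27s^4-132s^3+143s^2+78s-56)}{2520}+\cdots\bigg].
\end{align}
Substitution in Eq.~(\ref{eigen}) gives Eqs.~(\ref{l1}) and (\ref{p12}).

The frequency integrals follow from $|\Gamma(2+i\omega)|^2=(1+\omega^2)\pi\omega/\sinh\pi\omega$. We use $\int_0^\infty d\omega\,\omega^{2m}/\sinh^2\pi\omega=|B_{2m}|/\pi$ and $({\rm csch}^n)''=n^2{\rm csch}^n+n(n+1){\rm csch}^{n+2}$. Two integrations by parts give, for $m\ge2$ and $m\ge3$ respectively,
\begin{align}
S_m&\equiv\int\frac{d\omega}{2\pi}\frac{\pi^4\omega^{2m}}{\sinh^4\pi\omega}
=\frac{m(2m-1)|B_{2m-2}|-2\pi^2|B_{2m}|}{3},\\
T_m&\equiv\int\frac{d\omega}{2\pi}\frac{\pi^6\omega^{2m}}{\sinh^6\pi\omega}
=\frac{m(2m-1)S_{m-1}-8\pi^2S_m}{10}.
\end{align}
Then $J_3=\sum_j\binom6jT_{3+j}$, and
\begin{equation}
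I_n\equiv\int\frac{d\omega}{2\pi}\,\omega^{2n}|\Gamma(2+i\omega)|^8=\sum_{j=0}^4\binom4jS_{n+2+j}.
\end{equation}
The values needed for Eq.~(\ref{f2}) are $I_0=J_2$ and
\begin{equation}
I_1=\frac{92}{5}-\frac{9312\pi^2}{5005},\quad
I_2=\frac{448}{5}-\frac{772224\pi^2}{85085},\quad
I_3\simeq0.027759,\quad I_4\simeq0.046347 .
\end{equation}

The mean provides an independent check on the eigenvalues. Directly from Eqs.~(\ref{A}) and (\ref{Q}), its value per e-fold is
\begin{equation}
-\frac{4\pi}{3}\eta^4\langle\vec E\cdot\vec B\rangle=\frac{1}{2\pi}\int_0^\infty dy\,y^2u^2
=\frac{27\Lambda}{35}\left[1+\frac{5}{3\xi^2}+\frac{133}{33\xi^4}+\cdots\right].
\end{equation}
The leading term is the known $\eta^4\langle\vec E\cdot\vec B\rangle\simeq-2.6\times10^{-4}e^{2\pi\xi}/\xi^4$~\cite{helicity}. The same series should follow from Eq.~(\ref{cn}) with $n=1$. Those integrals are given by Barnes's lemma,
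\begin{equation}
\int\frac{d\omega}{2\pi}\,|\Gamma(j+i\omega)\Gamma(j'+i\omega)|^2=\frac{\Gamma(2j)\Gamma(2j')\Gamma(j+j')^2}{\Gamma(2j+2j')} .
\end{equation}
We also need the relative correction to $\lambda_2$, which by Eq.~(\ref{series}) is $(90+90\omega^2-2\omega^4)/(63\xi^2)$. The dipole gives the prefactor $27\Lambda/35$. At order $\xi^{-2}$ the multipoles $\ell=1,2$ contribute $\frac{10}{11}+\frac{25}{33}=\frac53$. At order $\xi^{-4}$ the multipoles $\ell=1,2,3$ contribute $\frac{189}{143}+\frac{70}{39}+\frac{392}{429}=\frac{133}{33}$. Both agree with the direct calculation.

\end{document}
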